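\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\qed{\quad \vrule height7.5pt width4.17pt depth0pt}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of existence and uniqueness for the heat equation with
a stable potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Mueller, Mytnik and Stan on the
heat equation whose potential is a time-independent, one-sided stable noise of
index $p$. Both rest on one bound for the kernels of the solution by a product
of resolvents. For $p<1$, the solution is then dominated by the Neumann series
of a Hilbert--Schmidt matrix. For $p\geq1$, we take the resolvent parameter
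equal to the order of the multiple integral.
\end{abstract}

\section{Introduction}

Our aim is to simplify the existence and uniqueness theory of the equations
\begin{align}
\label{diamond}
\frac{\partial u}{\partial t}&=\Delta u+u\diamond\dot L(x),
 &u(0,x)&=u_0(x), &&1\leq p<2,\\
\label{star}
\frac{\partial u}{\partial t}&=\Delta u+u\star\dot L(x),
 &u(0,x)&=u_0(x), &&0<p<1.
\end{align}
They are posed on a smooth bounded domain $D\subset\mathbf R^d$ with Dirichlet
boundary conditions, and $\dot L$ is a $p$-stable noise with positive jumps.
Informally, the solution is a sum over chains of atoms of the noise. The
product $\diamond$ forbids a chain to use an atom twice, while $\star$ only
forbids it to use an atom twice in a row.

These equations were introduced and solved by Mueller, Mytnik and Stan
\cite{mms}, following Hu's work \cite{hu} on Gaussian potentials. More
recently, Balan and Wang \cite{bw} treated time-independent L\'evy noise of
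finite variance. For heavy-tailed noise which also depends on time, see Berger,
Chong and Lacoin \cite{bcl} and Balan and Jim\'enez \cite{bj}. For the theorems
below, we know of no earlier proof except that of \cite{mms}.

The hard case in \cite{mms} is $p<1$. There the atoms are sorted into dyadic
classes by mass, the number of atoms of each class near any other atom is
bounded at every scale, and the resulting sums over classes and scales are
estimated along each chain. We replace all of this by one sum over pairs. If
the atoms have positions $x_i$ and masses $y_i$, and $g_\lambda$ is the kernel
of $(\lambda-\Delta)^{-1}$, then the sum over chains is dominated by the
Neumann series of the matrix
\[
B_{ij}=\sqrt{y_i}\,g_\lambda(x_i-x_j)\sqrt{y_j}\quad(i\neq j),\qquad B_{ii}=0.
\]
This matrix is Hilbert--Schmidt when $g_1^{2q}$ is integrable for some
$q\in(p,1)$, and that is exactly the condition on $p$ and $d$ found in
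\cite{mms}. The same resolvent bound disposes of the time integrals when
$p\geq1$.

The tools are classical. The matrix $B$ is a Birman--Schwinger kernel with its
diagonal removed, and its Hilbert--Schmidt norm is the analogue of the Rollnik
norm \cite{simon}. Off-diagonal Green matrices are standard for point
interactions \cite{aghh}, including randomly placed ones \cite{fht}. Laplace
transforms of chaos kernels were used for time-independent Gaussian noise in
\cite{bcc}. From \cite{mms} we keep the moment inequality of Lemma
\ref{moment}, which we reprove by the same method, the plan of proving
uniqueness order by order, and the use of analyticity in the masses when
$p<1$. Our uniqueness proof for $p\geq1$ is a form of the $S$-transform
argument of white noise analysis \cite{ik}.

\section{Theorems}

Let $u_0$ be a bounded Borel function on $D$. By linearity we may take
$|u_0|\leq1$. Let $\cA_K$ be the event that no atom has mass greater than $K$,
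so that $P(\cA_K)\to1$ as $K\to\infty$. Solutions are defined in Section
\ref{framework}, and are identified if they agree almost surely at each
$(t,x)$.

\begin{theorem}\label{t1}
Let $0<p<1$. If $d\geq5$, suppose also that
\[
p<\frac12+\frac1{d-2}.
\]
Then (\ref{star}) has exactly one solution.
\end{theorem}

\begin{theorem}\label{t2}
Let $1\leq p<2$ and $p<1+2/d$. Then (\ref{diamond}) has exactly one solution.
For $t>0$, $x\in D$ and $1\leq q<1+2/d$, it satisfies
\[
E\big[|u(t,x)|^q\mathbf 1_{\cA_K}\big]<\infty\qquad\text{for all }K>0.
\]
In particular $u(t,x)$ lies in the space $\mathbf L^q_{loc}(\Omega)$ of
\cite{mms}.
\end{theorem}

\textbf{Remark:} These are Theorems 1 and 2 of \cite{mms}, and the solutions we
construct are the same. For uniqueness, the definition of solution given there
has to be made precise in two respects. When $p<1$, we impose the equation at
the atoms too. When $p\geq1$, we require the expansions to converge in mean on
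some $\cA_K$, as well as in probability. The appendix, which is not used in the
proofs, shows that neither convention can simply be omitted. Without the first,
uniqueness is false. Without the second, the $\diamond$ integral is not well
defined.

\section{Basic Definitions}

Let $G(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and let $G(t,x,z)$ be the Dirichlet
heat kernel of $D$, so that $0\leq G(t,x,z)\leq G(t,x-z)$. For $\lambda>0$ put
\[
g_\lambda(x)=\int_0^\infty e^{-\lambda t}G(t,x)\,dt\quad(x\neq0),
\qquad g_\lambda(0)=0.
\]
Then $g_\lambda\downarrow0$ pointwise as $\lambda\to\infty$. Since
$\|G(t,\cdot)\|_r=Ct^{-\frac d2(1-\frac1r)}$, Minkowski's inequality gives
\begin{equation}\label{green}
\|g_\lambda\|_r\leq C\lambda^{-1+\frac d2(1-\frac1r)}
\qquad\text{if } r\geq1 \text{ and } r(d-2)<d.
\end{equation}
Constants $C$ never depend on $\lambda$, $n$, $t$ or $x$.

\section{The Noise and Its Multiple Integrals}\label{noise}

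Let $\nu(dy)=c_py^{-1-p}dy$, and let $Y$ be a Poisson measure on
$D\times(0,\infty)$ with intensity $dx\,\nu(dy)$. List its points $(x_i,y_i)$
so that $y_1>y_2>\cdots$. The numbers $|D|\,\nu((y_i,\infty))$ are the arrival
times of a unit Poisson process, and the $x_i$ are independent uniform points
of $D$, independent of the masses.

For a Borel function $\kappa$ on $D$ lying between two positive constants, let
$\cA_\kappa$ be the event that $y_i\leq\kappa(x_i)$ for all $i$. It has
positive probability. We write $P_\kappa$ and $E_\kappa$ for conditioning on
it. Under $P_\kappa$, the measure $Y$ is Poisson with intensity
$\mathbf 1(y\leq\kappa(x))\,dx\,\nu(dy)$. Usually $\kappa$ is a constant $K$,
and then we put
\[
m_q=\int_0^Ky^q\,\nu(dy),\qquad\text{which is finite for } q>p.
\]

For $p<1$, the noise is the finite measure $L=\sum_iy_i\delta_{x_i}$, and
\[
J_n(f)=\sum_{i_1\neq i_2,\ i_2\neq i_3,\ \dots,\ i_{n-1}\neq i_n}
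f(x_{i_1},\dots,x_{i_n})\,y_{i_1}\cdots y_{i_n}.
\]

For $p\geq1$, writing $\widetilde Y$ for the compensated measure, the noise is
\[
L(dx)=\int_{y\leq1}y\,\widetilde Y(dx\,dy)+\int_{y>1}y\,Y(dx\,dy)+b_0\,dx.
\]
Here $b_0$ is chosen to make the mean zero if $p>1$, and is any constant if
$p=1$. Under $P_\kappa$ we have
\begin{equation}\label{drift}
L(dx)=M(dx)+b(\kappa(x))\,dx,\qquad b(k)=b_0+\int_1^kc_py^{-p}\,dy,
\end{equation}
where $M$ is the compensated sum of all the atoms. Note that $b$ is continuous
and strictly increasing. We use the first coordinate of $\mathbf R^d$ as time,
and let $\widetilde D_n$ be the set of $(z_1,\dots,z_n)\in D^n$ whose first
coordinates increase. If $f\in\mathbf L^q(D^n)$ for some $q>p$, put
\[
I_n(f)=\sum_\sigma\int_{\widetilde D_n}f(z_{\sigma(1)},\dots,z_{\sigma(n)})
\,L(dz_1)\cdots L(dz_n),
\]
where $\sigma$ runs over all permutations. These iterated It\^o integrals are
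defined first for step functions, and then on each $\cA_K$ by continuity, using
Lemma \ref{moment}. Clearly $I_n(f)$ depends only on the symmetrization
$\sym f$. For $n=0$, both $I_0$ and $J_0$ are the identity on constants.

\section{A Framework for the Equations}\label{framework}

A \emph{kernel} of order $n$ is a Borel function $f(t,x;z_1,\dots,z_n)$, which
we set equal to zero when $z_n=x$. We write $f(t,x)$ for the function of
$z_1,\dots,z_n$. Let $F_0(t,x)=\int_DG(t,x,z)u_0(z)\,dz$, and let
\begin{multline*}
\cG f(t,x;z_1,\dots,z_{n+1})\\
=\mathbf 1(z_{n+1}\neq x)\int_0^tG(t-s,x,z_{n+1})\,
f(s,z_{n+1};z_1,\dots,z_n)\,ds.
\end{multline*}
In \cite{mms}, the integral $\int_D\cdot\diamond L(dz)$ acts on an expansion
term by term, sending $I_n(f(\cdot,z))$ to $I_{n+1}(f)$. The $\star$ integral
does the same with $J_n$. So the mild equation
\[
u(t,x)=F_0(t,x)+\int_D\Big(\int_0^tG(t-s,x,z)u(s,z)\,ds\Big)\diamond L(dz)
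\]
takes the following form.

\begin{definition}\label{solution}
A solution of (\ref{diamond}) is a measurable random field $u$ for which there
are kernels $f_n$ of order $n$ such that, for each $t>0$ and $x\in D$, almost
surely,
\begin{equation}\label{mild}
u(t,x)=\sum_{n\geq0}I_n(f_n(t,x))
=F_0(t,x)+\sum_{n\geq0}I_{n+1}(\cG f_n(t,x)).
\end{equation}
Both series must converge in probability, and in $\mathbf L^1(P_K)$ for some
$K$.

For (\ref{star}) we replace $I$ by $J$, and require instead that both series
converge almost surely with $|f_n|$ in place of $f_n$, as in
\cite[(9.10)]{mms}. Here $x$ ranges over the atoms $x_j$ as well as the fixed
points of $D$.
\end{definition}

The kernels $F_n=\cG^nF_0$ satisfy (\ref{mild}) term by term, so existence is a
question of convergence. The next lemma is all we need to know about them.

\begin{lemma}\label{resolvent}
For $n\geq1$ and every $\lambda>0$, both $|F_n|$ and $\cG|F_{n-1}|$ are at most
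\[
e^{\lambda t}g_\lambda(x-z_n)\,g_\lambda(z_n-z_{n-1})\cdots g_\lambda(z_2-z_1).
\]
\end{lemma}

\textbf{Proof.} We have $|F_0|\leq1\leq e^{\lambda t}$, and for $z\neq x$,
\[
\int_0^tG(t-s,x,z)e^{\lambda s}\,ds\leq e^{\lambda t}g_\lambda(x-z).
\]
The lemma follows by induction. \qed

\section{Proof of existence in Theorem \ref{t1} ($p<1$)}

The hypothesis lets us choose $q$ with $\max(p,1/2)<q<1$ and $2q(d-2)<d$. Then
$g_1\in\mathbf L^{2q}$ by (\ref{green}). Put
\[
S=\sum_{i\neq j}y_iy_j\,g_1(x_i-x_j)^2,\qquad S(x)=\sum_iy_i\,g_1(x-x_i)^2.
\]
The mean of a sum over the points of a Poisson process, or over its pairs of
distinct points, is the integral against the intensity, or against its square
\cite[Chapter 4]{lp}. Since $(\sum a_i)^q\leq\sum a_i^q$ for $a_i\geq0$, we get
\[
E_K[S^q]\leq m_q^2\,|D|\,\|g_1\|_{2q}^{2q},\qquad
E_K[S(x)^q]\leq m_q\|g_1\|_{2q}^{2q}.
\]
As $K$ is arbitrary, $S$ and $S(x)$ are almost surely finite for each fixed
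$x$. At the atoms, $S(x_j)\leq S/y_j$ is finite too.

Let $B_{ij}=\sqrt{y_i}\,g_\lambda(x_i-x_j)\sqrt{y_j}$. Its operator norm on
$\ell^2$ satisfies
\[
\|B\|^2\leq\sum_{i\neq j}y_iy_j\,g_\lambda(x_i-x_j)^2.
\]
Because $S<\infty$, the right side tends to $0$ as $\lambda\to\infty$, by
dominated convergence. Fix a random $\lambda\geq1$ with $\|B\|\leq1/2$. Let
$v_i=\sqrt{y_i}\,g_\lambda(x-x_i)$ and $w_i=\sqrt{y_i}$. By Lemma
\ref{resolvent}, for $n\geq1$,
\[
J_n(|F_n(t,x)|)\leq e^{\lambda t}\langle v,B^{n-1}w\rangle
\leq 2^{1-n}e^{\lambda t}\sqrt{S(x)\,L(D)},
\]
and the same bound holds for $\cG|F_{n-1}|$. This is summable in $n$, whether
$x$ is a fixed point or an atom. Hence $u=\sum_nJ_n(F_n)$ is a solution. \qed

\section{Proof of existence in Theorem \ref{t2} ($p\geq1$)}

\begin{lemma}\label{moment}
For $q>p$ and $K>0$ there is a constant $C$ such that, for all $n$ and $f$,
\[
E_K|I_n(f)|^q\leq C^n(n!)^{q-1}\|f\|_q^q.
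\]
\end{lemma}

\textbf{Proof.} We claim that for predictable $h$,
\begin{equation}\label{onestep}
E_K\Big|\int_Dh\,dL\Big|^q\leq C\int_DE_K|h(z)|^q\,dz.
\end{equation}
H\"older's inequality handles the drift in (\ref{drift}). If $q\leq2$, the
Burkholder--Davis--Gundy inequality bounds $E_K|\int h\,dM|^q$ by a constant
times
\[
E_K\Big(\sum_ih(x_i)^2y_i^2\Big)^{q/2}\leq E_K\sum_i|h(x_i)|^qy_i^q
=m_q\int_DE_K|h(z)|^q\,dz.
\]
If $q>2$, Kunita's inequality \cite[Theorem 4.4.23]{app} gives the same final
bound with the extra term $CE_K(m_2\int_Dh^2dz)^{q/2}$, to which we apply
H\"older's inequality. This proves (\ref{onestep}).

Now use $|\sum_\sigma a_\sigma|^q\leq(n!)^{q-1}\sum_\sigma|a_\sigma|^q$ in the
definition of $I_n(f)$, and apply (\ref{onestep}) $n$ times to each term. The
lemma follows because the permuted copies of $\widetilde D_n$ are disjoint.
\qed

\medskip
Let $p<q<1+2/d$. The upper bound on $q$ says that
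\[
\varepsilon=1-\Big(1+\frac d2\Big)\Big(1-\frac1q\Big)>0,
\]
and it implies $q(d-2)<d$. Integrating the bound of Lemma \ref{resolvent} over
$z_1,z_2,\dots$ in turn gives
$\|F_n(t,x)\|_q\leq e^{\lambda t}\|g_\lambda\|_q^n$. Take $\lambda=n$. Lemma
\ref{moment}, (\ref{green}) and $n!\leq n^n$ then yield
\[
\|I_n(F_n(t,x))\|_{\mathbf L^q(P_K)}\leq\big(Ce^tn^{-\varepsilon}\big)^n,
\qquad n\geq1.
\]
So $u=\sum_nI_n(F_n)$ converges in $\mathbf L^q(P_K)$ for every $K$, and hence
in probability. It has a measurable version, since each $I_n$ is continuous and
$(t,x)\mapsto F_n(t,x)\in\mathbf L^q(D^n)$ is measurable. The convergence is
uniform in $x$ and in bounded $t$, so the time integral in the mild equation
may indeed be taken term by term. Thus $u$ is a solution. It has the stated
moments for $q>p$, and therefore for smaller $q$ as well. \qed

\section{Uniqueness}

Let $f_n$ be the kernels of any solution, and put $h_0=f_0-F_0$ and
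$h_{n+1}=f_{n+1}-\cG f_n$. By (\ref{mild}), the expansion with kernels
$h_n(t,x)$ has sum zero. In each case we show that its terms vanish separately.

\subsection{The case $p<1$}

\begin{lemma}\label{null1}
Let $T_n=\sum_{i_1,\dots,i_n}c_{i_1\dots i_n}\,y_{i_1}\cdots y_{i_n}$, where
the coefficients are measurable functions of $(x_1,x_2,\dots)$. Suppose that,
almost surely, $\sum_nT_n$ converges absolutely as a multiple series and has
sum zero. Then each $T_n$ is almost surely zero.
\end{lemma}

\textbf{Proof.} Fix $m$, and condition on all the positions and on
$y_{m+1},y_{m+2},\dots$. Then $(y_1,\dots,y_m)$ has a positive density on the
open set $\{y_1>\dots>y_m>y_{m+1}\}$. Our sum is a power series in
$y_1,\dots,y_m$ which converges absolutely, and vanishes, at almost every point
of this set. Such points can have all coordinates arbitrarily large, so the
series defines an entire function, and its coefficients are all zero. Hence the
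terms with exactly $n$ indices in $\{1,\dots,m\}$, counted with multiplicity,
have sum zero. As $m\to\infty$, this sum tends to $T_n$ by dominated
convergence. \qed

\medskip
The lemma applies to $T_n=J_n(h_n(t,x))$, both for fixed $x$ and for $x=x_j$.
Writing $u^{(n)}=J_n(f_n)$, we obtain $u^{(0)}=F_0$ and, almost surely,
\[
u^{(n+1)}(t,x)=J_{n+1}(\cG f_n(t,x))
=\sum_{i:\,x_i\neq x}y_i\int_0^tG(t-s,x,x_i)\,u^{(n)}(s,x_i)\,ds.
\]
The fields $J_n(F_n)$ obey the same recursion. By induction and Fubini's
theorem, $u^{(n)}(t,x)=J_n(F_n(t,x))$ almost surely for each $t$ and each such
$x$. This completes the proof of Theorem \ref{t1}. \qed

\subsection{The case $p\geq1$}

\begin{lemma}\label{null2}
If $\sum_nI_n(h_n)$ converges to zero in $\mathbf L^1(P_K)$, then
$\sym h_n=0$ almost everywhere, for every $n$.
\end{lemma}

\textbf{Proof.} Call a Borel function $\phi$ on $D$ admissible if its values
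lie in a compact subset of $(b(K/2),b(K))$. For such $\phi$, let
$\kappa=b^{-1}\circ\phi$. Then $\cA_\kappa\subset\cA_K$, so $P_\kappa$ has a
bounded density with respect to $P_K$. By (\ref{drift}), $L$ has mean
$\phi(z)\,dz$ under $P_\kappa$, and so
\[
E_\kappa I_n(h_n)=Q_n(\phi):=\int_{D^n}h_n(z_1,\dots,z_n)\,
\phi(z_1)\cdots\phi(z_n)\,dz.
\]
Indeed, this holds for step functions by independence, and in general by Lemma
\ref{moment}. Hence $\sum_nQ_n(\phi)=0$.

For $\theta$ near $1$, the function $\theta\phi$ is also admissible. So the
power series $\sum_n\theta^nQ_n(\phi)$ converges to zero on an interval, and
every $Q_n(\phi)$ vanishes. Apply this to
$\phi+s_1\mathbf 1_{A_1}+\dots+s_n\mathbf 1_{A_n}$, with Borel sets $A_k$ and
small $s_k$. The coefficient of $s_1\cdots s_n$ shows that $\sym h_n$ has
integral zero over every product $A_1\times\dots\times A_n$. \qed

\medskip
Thus $f_0=F_0$, and $\sym f_{n+1}(t,x)=\sym\cG f_n(t,x)$ almost everywhere for
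each $(t,x)$. Since $\sym\cG f=\sym\cG(\sym f)$, induction and Fubini's theorem
give $\sym f_n(t,x)=\sym F_n(t,x)$ almost everywhere. This completes the proof
of Theorem \ref{t2}. \qed

\appendix
\section{The Conventions in Definition \ref{solution}}

\textbf{Case 1: $p<1$.} Suppose that (\ref{mild}) were imposed only at fixed
points. Take $u_0=1$ and
$f_n=F_n\mathbf 1(z_1,\dots,z_n,x\text{ are distinct})$. Then
$\cG f_n=f_{n+1}$ unless some $z_k$ equals $x$, and a fixed $x$ is almost surely
not an atom. So $\sum_nJ_n(f_n)$ would be a second, strictly smaller, solution.

\medskip\noindent
\textbf{Case 2: $p\geq1$.} Section 9.3 of \cite{mms} infers that a local
martingale with terminal value zero vanishes, which requires some
integrability. We show that if only convergence in probability is required,
then the zero field has an expansion whose $\diamond$ integral is $1$. The
construction imitates the Riesz products of Fourier analysis \cite{zyg}. Write
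$[X]=E|X|^{1/2}$. This is subadditive, and multiplicative over independent
factors. All kernels below are step functions.

\emph{Step 1.} In any set $A\subset D$ of positive measure there are multiple
integrals $\eta_k$ of order $2^k$, $k\geq0$, carried by disjoint subsets of
$A$, with
\begin{equation}\label{eta}
[\eta_k]\to0,\qquad 0<[1+\eta_k]<1,\qquad\prod_k[1+\eta_k]=0.
\end{equation}

To see this, let $Z=-1$ if $p=1$, and $Z=L(D)$ if $p>1$. Then
$[1+\sigma Z]<1$ for small $\sigma>0$. For $p>1$ this follows from
\[
|1+a|^{1/2}\leq1+\tfrac a2-\tfrac1{20}\mathbf 1(a>1)+2a^2\mathbf 1(a<-1),
\]
since $EZ=0$, $P(\sigma Z>1)\sim c\sigma^p$ and $E[Z^2;Z<0]<\infty$.

Next, for each $m\geq1$ and each set of positive measure, $Z$ is a limit in law
of integrals of order $m$ carried by that set and bounded in
$\mathbf L^{3/4}$. For $p=1$, scaling shows that
$L(H)/(c_1|H|\log|H|)\to1$ in $\mathbf L^{3/4}$ as $|H|\to0$, and we take minus
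a product of $m$ such variables over disjoint sets $H$. For $p>1$, a product of
$m$ independent copies of $Z$ has mean zero, a right tail asymptotic to
$ca^{-p}(\log a)^{m-1}$, and a left tail of smaller order \cite[Section 4]{jm}.
By the stable limit theorem, normalized sums of $N$ independent such products
converge in law to $Z$, with bounded moments of each order below $p$ \cite{il}.
We realize these sums by cutting the set into $mN$ pieces of equal measure.

Now let $\sigma_k\to0$ so slowly that $\prod_k[1+\sigma_kZ]=0$, and let
$\eta_k$ approximate $\sigma_kZ$ closely enough. This gives (\ref{eta}).

\emph{Step 2.} Split $D$ into sets $A_0,A_1,\dots$ of positive measure. For
$j\geq1$, Step 1 in $A_j$ gives a variable $V_j=1-\prod_{k\leq k_j}(1+\eta_k)$
with $[V_j-1]\leq1/j$. It has no constant term, so
$V_j=\int U_j(z)\diamond L(dz)$ for a finite expansion $U_j(z)$ which is
carried by $A_j$ and vanishes for $z\notin A_j$. Put $U_0=V_0=0$.

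From now on take the $\eta_k$ in $A_0$. Let $j(k)$ take the values
$0,1,2,\dots$ on successive finite blocks of integers. Starting from
$R_0=X_0=0$, define
\[
R_{k+1}=R_k+\eta_k(R_k-U_{j(k)}),\qquad X_{k+1}=X_k+\eta_k(X_k-V_{j(k)}).
\]
Since the supports are disjoint, $X_k=\int R_k(z)\diamond L(dz)$. Within block
$j$ we have $[X_{k+1}-V_j]=[1+\eta_k][X_k-V_j]$. Let $\Pi_N$ denote the sum of
the terms of order at most $N$. By (\ref{eta}), we can make the blocks so long
that $V_{j(k)}$ has order less than $2^k$, and
\[
[X_k-1]\to0,\qquad[\eta_k]\max_N[\Pi_NV_{j(k)}]\to0.
\]
Then $X_{k+1}-X_k$ contains only orders in $[2^k,2^{k+1})$, so the $X_k$ are
partial sums of a single expansion $X$. For $2^k\leq N<2^{k+1}$,
\[
[\Pi_NX-X_k]\leq[\eta_k]\big([\Pi_{N-2^k}X]+[\Pi_{N-2^k}V_{j(k)}]\big).
\]
This shows first that $[\Pi_NX]$ is bounded, and then that $[\Pi_NX-1]\to0$.

For each $z$, we have $U_{j(k)}(z)=0$ for large $k$, so $[R_k(z)]\to0$. The
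same argument shows that the corresponding expansion $R(z)$ converges to $0$ in
probability. Yet its term-by-term $\diamond$ integral $X$ converges to $1$ in
probability. Both limits hold under every $P_K$ as well.

\end{document}
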